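\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\full}{full}
\numberwithin{equation}{section}

\begin{document}
\title[A growth analysis of Borel $\Z^2$-orderings]{A growth analysis of hyperfinite-over-hyperfinite equivalence relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Borel $\Z^2$-ordering arranges each class of an equivalence relation into a chain of discrete lines. We call a Borel map a shift if it sends every line into the next one. We prove that the equivalence relation is hyperfinite if and only if there is a shift whose iterates separate points of a line at a rate below a tower of exponentials. We also prove that it is hyperfinite whenever some shift has polynomial growth on each line, with no uniformity between the lines. The shifts need not be monotone, injective, or finite-to-one. These results extend the theorem of Gao and Xiao on self-compatible $\Z^2$-orderings.
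\end{abstract}

\maketitle

\section{Introduction}

A Borel equivalence relation is \emph{hyperfinite} if it can be exhausted by an increasing sequence of Borel equivalence relations with finite classes. By a theorem of Slaman and Steel \cite{SlSt}, this happens exactly when its classes can be ordered, in a Borel way, as subsets of $\Z$. Replacing $\Z$ by $\Z^2$ with the lexicographic order gives the \emph{hyperfinite-over-hyperfinite} equivalence relations. They are amenable (see \cite{JKL}), and the Hyperfinite-over-Hyperfinite Problem asks whether they are all hyperfinite. The problem is closely related to Weiss's question on amenable groups \cite{Weiss} and to the Union Problem \cite{DJK}.

A $\Z^2$-ordering divides each class into \emph{blocks}, two points being in the same block when only finitely many points lie between them. Each block carries the metric $d$ in which consecutive points have distance $1$. The only difficult part of the space $X$ is $\full(X)$, the union of the classes whose blocks are ordered like $\Z$. There we can choose a \emph{shift}, a Borel map sending each block into the next one. Gao and Xiao \cite{GX} proved hyperfiniteness for orderings that they call \emph{self-compatible}. Their condition supplies a shift that is monotone on every block, and their proof depends on this monotonicity.

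We show that monotonicity can be replaced by very weak bounds on growth. Let $\log^*t$ be the number of applications of $\log_2$ needed to bring $t$ to a value at most $1$. Call $g\colon\N\to\N$ \emph{slow} if it is nondecreasing and
$$\liminf_{k\to\infty}\frac{\log^* g(k)}{k}=0.$$
For instance, a tower of $2$'s of height $\lceil\sqrt k\rceil$ is slow. Our main theorem applies to any given ordering, and its conditions are necessary as well as sufficient.

\begin{theorem}\label{thm:main1}
Let $E$ be a Borel equivalence relation on a standard Borel space $X$, and fix any Borel $\Z^2$-ordering of $E$. The following are equivalent, where $x,y$ range over points of $\full(X)$ lying in a common block.
\begin{enumerate}
\item $E$ is hyperfinite.
\item There is a shift $\phi$ such that, for all $x,y$, $\phi^kx=\phi^ky$ for some $k$.
\item There is a shift $\phi$ such that, for all $x,y$, the function $k\mapsto d(\phi^kx,\phi^ky)$ is eventually bounded by one of $2^k,\ 2^{2^k},\ 2^{2^{2^k}},\dots$, which may depend on $x,y$.
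\item There are a shift $\phi$ and a slow function $g$ such that, for all $x,y$, we have $d(\phi^kx,\phi^ky)\leq g(k)$ for all but finitely many $k$.
\end{enumerate}
\end{theorem}

The self-compatible case reduces to shifts for which $d(\phi^kx,\phi^ky)$ stays bounded (Corollary~\ref{cor:GX}). In Example~\ref{ex:shift} the ordering is not self-compatible and the obvious shift satisfies (3).

The hypothesis of our second theorem, like self-compatibility, concerns only two adjacent blocks at a time.

\begin{theorem}\label{thm:main2}
Let $E$ have a Borel $\Z^2$-ordering. Suppose there is a shift $\phi$ such that for each $x\in\full(X)$ there are $C,p\geq1$ with
$$d(\phi x,\phi y)\leq C\,d(x,y)^p\quad\text{for all $y$ in the block of $x$.}$$
Then $E$ is hyperfinite.
\end{theorem}

Here $C$ and $p$ may vary arbitrarily along an orbit of $\phi$, so no bound on the iterates is assumed. We do not settle the Hyperfinite-over-Hyperfinite Problem itself; Remark~\ref{rem:open} describes what remains.

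Several other quantitative criteria for hyperfiniteness are known. Bernshteyn and Yu \cite{BY} treat Borel graphs of polynomial growth, and Greb\'ik, Marks, Rozho\v{n} and Shinko \cite{GMRS} reach growth $\exp(O(r^\gamma))$ with $\gamma\approx0.15$. Shinko, Weilacher and Yu \cite{SWY} treat commuting bounded-to-one functions (see also \cite{GHZ}), while for arbitrary commuting Borel functions even hypersmoothness can fail \cite{BILV}. These criteria do not apply directly here. A shift need not commute with the successor map of the blocks, and the graph generated by the two maps may have exponential growth or infinite degrees.

We prove both theorems with the union theorem for Borel asymptotic dimension of Conley, Jackson, Marks, Seward and Tucker-Drob \cite{CJMST}. The task is to choose a point ahead of each $x$, close to its orbit, in nearly the same way for nearby $x$. If the orbit soon reaches a place where $\phi$ is very complicated, we stop just before that place. Otherwise we round the orbit to a path in a graph of bounded degree and select a point of the path by the Cole--Vishkin algorithm \cite{CV}. The key lemma says that two rounding maps suffice, however long the orbit segments are. It was suggested by the finite union theorem for asymptotic dimension \cite{BD} and by Gutman's construction of markers in finite-dimensional systems \cite{Gutman}. For the use of distributed algorithms in Borel combinatorics, see \cite{Ber}.

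Section~\ref{sec:prel} fixes notation and collects known tools. Section~\ref{sec:round} contains the rounding lemma. In Section~\ref{sec:tech} we prove a technical theorem, and in Section~\ref{sec:hoh} we deduce Theorems~\ref{thm:main1} and~\ref{thm:main2} from it and compare them with self-compatibility.

\section{Preliminaries}\label{sec:prel}

Our reference for descriptive set theory is \cite{Kechris}. Throughout, $X$ is a standard Borel space. We use the Lusin--Novikov theorem without comment to see that quantification over countable classes preserves Borelness.

Let $E$ be a countable Borel equivalence relation on $X$. A \emph{complete section} is a set meeting every $E$-class. If $E$ is hyperfinite on a Borel complete section, or on each of countably many invariant Borel sets covering $X$, then $E$ is hyperfinite \cite[Section 5]{DJK}. A \emph{Borel $\Z$-ordering} of $E$ is a Borel partial order whose comparability relation is $E$ and whose restriction to each class embeds into $\Z$. \emph{Borel $\Z^2$-orderings} are defined likewise, using the lexicographic order.

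Fix a Borel $\Z^2$-ordering of $E$, and let $F$ be the relation of lying in the same block. The ordering restricts to a Borel $\Z$-ordering of $F$. The set $\full(X)$ is Borel and $E$-invariant, and $E$ is hyperfinite on its complement \cite[Section 2]{GX}.

\begin{definition}
A \emph{shift} is a Borel map $\phi\colon\full(X)\to\full(X)$ that sends every block into the block immediately after it, or sends every block into the block immediately before it.
\end{definition}

Shifts exist by the Lusin--Novikov theorem, and every shift is countable-to-one.

We allow metrics to take the value $\infty$. A set $Q$ is \emph{$R$-connected} if any two of its points are joined by a finite sequence in $Q$ with steps of length at most $R$. Graphs carry their path metrics. A Borel graph of degree at most $D<\infty$ has a Borel maximal independent set and a Borel proper coloring with $D+1$ colors \cite[Section 4]{KST}. We need the following case of the union theorem for Borel asymptotic dimension.

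\begin{theorem}[{\cite[Theorem 7.3]{CJMST}}]\label{thm:union}
Let $(G_m)$ be an increasing sequence of locally finite Borel graphs on $X$, and let $q\in\N$. Suppose that for all $m$ and $s\geq1$ there is a partition of $X$ into $q$ Borel sets whose $s$-connected subsets, in the metric of $G_m$, have uniformly bounded size. Then the connectedness relation of $\bigcup_mG_m$ is hyperfinite.
\end{theorem}

Now let $F$ be any equivalence relation with a Borel $\Z$-ordering $<$. For $x\leq y$ put $d(x,y)=d(y,x)=|\{z\colon x<z\leq y\}|$, and put $d=\infty$ off $F$. A $d$-ball of radius $R$ has at most $2R+1$ points. An \emph{$L$-net} is a maximal set whose distinct points have distance greater than $L$. Borel $L$-nets exist by the facts above.

\begin{lemma}\label{lem:line}
Let $R\geq1$ and $L\geq3R$ be integers, let $Z$ be an $L$-net, and let $U=\{x\colon d(x,Z)\leq R\}$. Every $R$-connected subset of $U$ or of $X\setminus U$ has at most $2L$ points.
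\end{lemma}

\begin{proof}
An $R$-connected subset of $U$ lies within distance $R$ of a single point of $Z$. A step of length at most $R$ between points of $X\setminus U$ cannot pass over a point of $Z$. So an $R$-connected subset of $X\setminus U$ lies in an interval disjoint from $Z$, and by maximality of $Z$ such an interval has at most $2L$ points.
\end{proof}

The next lemma is the algorithm of Cole and Vishkin \cite{CV}, in the form given by Goldberg, Plotkin and Shannon \cite{GPS}. We include its short proof. A word $w$ indexed by $\Z$ is \emph{$b$-proper} if $w(i)\neq w(j)$ whenever $0<|i-j|\leq b$.

\begin{lemma}\label{lem:CV}
For every $b\geq1$ there is an integer $C_b$ with the following property. For every $A\geq2$ one can assign to each $b$-proper word $w\colon\Z\to\{0,\dots,A-1\}$ a set $\mathcal M(w)\subseteq\Z$ so that:
\begin{enumerate}
\item[(i)] distinct elements of $\mathcal M(w)$ differ by more than $b$;
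\item[(ii)] $\mathcal M(w)$ meets every interval of $2b+1$ integers;
\item[(iii)] whether $n\in\mathcal M(w)$ depends only on the finite word $(w(n+i))_{|i|\leq C_b\log^*A}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write the letters in binary. For $1\leq j\leq b$, record the first digit position at which $w(n)$ and $w(n+j)$ differ, together with the digit of $w(n)$ there. Let $w'(n)$ be the list of these $b$ records. The $j$th records of $w'(n)$ and $w'(n+j)$ are different. Hence $w'$ is $b$-proper, over an alphabet of size $f(A)=(2\lceil\log_2A\rceil)^b$.

There is $A_b$ such that $f(f(A))\leq\log_2A$ for all $A>A_b$. So at most $2\log^*A$ such rounds give a $b$-proper word over at most $A_b$ letters. Go through these letters in order. At the turn of a letter, put into $\mathcal M(w)$ each position with that letter which is not within distance $b$ of a position already chosen. The result is maximal subject to (i), which gives (ii). There are at most $2\log^*A+A_b$ rounds in all, each looking a distance at most $b$, which gives (iii).
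\end{proof}

\section{The rounding lemma}\label{sec:round}

In this section and the next, $F$ is an equivalence relation on $X$ with a Borel $\Z$-ordering, $d$ is the associated metric, and $\phi\colon X\to X$ is a countable-to-one Borel map such that
\begin{equation}\label{eq:standing}
xFy\Rightarrow\phi x\,F\,\phi y,\qquad\text{and}\qquad \phi^kx\notin[x]_F\ \text{ for all $x$ and all $k\geq1$.}
\end{equation}

We want to round orbit segments so that segments which stay close become equal. Cutting the $F$-classes into intervals does this, unless a segment comes near a cut. The lemma below deals with all the segments that come near a cut by one further rounding map.

\begin{lemma}\label{lem:round}
Let $R,W\geq1$ be integers, and put $L=(5R)^{2W+1}$ and $M=2LR$. There are Borel sets $V_0,V_1\subseteq X$ and Borel maps $p_e\colon V_e\to X$, $e=0,1$, such that:
\begin{enumerate}
\item[(i)] for every $u\in X$ there is $e$ with $u,\phi u,\dots,\phi^Wu\in V_e$;
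\item[(ii)] $d(p_e(u),\phi^{2W}u)\leq M$ for all $u\in V_e$;
\item[(iii)] if $u,v\in V_e$ and $d(\phi^iu,\phi^iv)\leq R$ for all $0\leq i\leq2W$, then $p_e(u)=p_e(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z$ be a Borel $L$-net and let $U=\{x\colon d(x,Z)\leq R\}$. Put
$$U_i=\bigcup_{j=0}^{i}\phi^{-j}(U),\qquad V_0=\phi^{-W}(X\setminus U),\qquad V_1=U_{2W}.$$
If $\phi^iu\notin V_0$ for some $i\leq W$, then $\phi^{W+i}u\in U$, and hence $\phi^ju\in V_1$ for all $j\leq W$. This proves (i).

Let $H$ be the Borel graph joining distinct $u,v$ when $d(\phi^iu,\phi^iv)\leq R$ for all $0\leq i\leq2W$. If $Q$ is $H$-connected and $i\leq2W$, then $\phi^i(Q)$ is $R$-connected for $d$. In particular, if it has at most $a$ points, its diameter is at most $(a-1)R$. We claim that
\begin{equation}\label{eq:small}
|\phi^{2W}(Q)|\leq2L\quad\text{for every $H$-connected subset $Q$ of $V_0$ or of $V_1$.}
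\end{equation}
For $V_0$, this follows by applying Lemma~\ref{lem:line} to $\phi^W(Q)$.

For $V_1$, we show by induction on $i\leq2W$ that $|\phi^i(Q)|\leq(5R)^{i+1}$ for every $H$-connected $Q\subseteq U_i$. Put $a=(5R)^i$ and $Q'=Q\cap\phi^{-i}(U)$. Every $H$-component $P$ of $Q\setminus Q'$ satisfies $|\phi^i(P)|\leq a$. Indeed, there is no such component if $i=0$; and if $i>0$, then $P\subseteq U_{i-1}$, so $|\phi^i(P)|\leq|\phi^{i-1}(P)|\leq a$. Thus we may assume $Q'\neq\varnothing$.

For $u\in Q'$, let $z(u)$ be the unique point of $Z$ within distance $R$ of $\phi^iu$. Suppose $u,v\in Q'$ are $H$-adjacent, or both have $H$-neighbors in the same component $P$. Then
$$d(z(u),z(v))\leq4R+(a-1)R\leq5Ra\leq L,$$
so $z(u)=z(v)$. Since $Q$ is connected, $z(u)$ takes a single value $z$ on $Q'$. Each component $P$ has a neighbor in $Q'$, so all of $\phi^i(Q)$ lies within distance $(a+1)R$ of $z$. Therefore
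$$|\phi^i(Q)|\leq2(a+1)R+1\leq5Ra.$$
This completes the induction and proves \eqref{eq:small}.

For $u\in V_e$, let $Q$ be the $H$-component of $u$ in $V_e$, and let $p_e(u)$ be the least point of the finite set $\phi^{2W}(Q)$. The map $p_e$ is Borel. It satisfies (ii) by \eqref{eq:small}, and (iii) by its definition.
\end{proof}

\section{The technical theorem}\label{sec:tech}

We keep $F$, $d$ and $\phi$ as in Section~\ref{sec:round}. They generate the countable Borel equivalence relation
$$xE_\phi y\iff\exists i,j\ (\phi^ix\,F\,\phi^jy).$$
For $u\geq2$ let $h(u)=u^{\log_2u}$, and write $h^k$ for the $k$th iterate of $h$. The function $h$ is increasing, satisfies $h(u)\geq u$, and grows faster than every polynomial. Its iterates are given by
\begin{equation}\label{eq:h}
\log_2h^k(u)=(\log_2u)^{2^k}.
\end{equation}

\begin{theorem}[The Technical Theorem]\label{thm:tech}
Let $g$ be slow, and let $\theta\colon X\to\N$ be a Borel function with $|\theta(x)-\theta(y)|\leq d(x,y)$ for all $x,y$. Suppose that whenever $d(x,y)=1$ there is an integer $m\geq2$ such that
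\begin{equation}\label{eq:control}
d(\phi^kx,\phi^ky)\leq h^k\Big(m+g(k)+\max_{i<k}\theta(\phi^ix)\Big)\quad\text{for all }k\geq1.
\end{equation}
Then $E_\phi$ is hyperfinite.
\end{theorem}

The proof occupies the remainder of this section.

\subsection*{Levels, labels and graphs}
By \eqref{eq:standing}, if $\phi^ix\,F\,\phi^jy$, then $i-j$ depends only on $x$ and $y$. So we can choose a \emph{level} function $r\colon X\to\Z$ that is constant on $F$-classes and satisfies $r(\phi x)=r(x)+1$. For $n\geq r(x)$ we write
$$x[n]=\phi^{\,n-r(x)}x$$
for the point at level $n$ on the orbit of $x$. The function $r$ need not be Borel, but $r(y)-r(x)$ is Borel on $E_\phi$. The subsets of $X$, the colors and the maps into $X$ defined below depend only on differences of levels, and so they are Borel.

Fix a Borel $\ell\colon X\to\N$ that is injective on each fiber of $\phi$. Define the \emph{label} of $x$ to be
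$$\Delta(x)=\max\Big\{\theta(x),\ \min_{z\in[x]_F}\big(\ell(z)+d(x,z)+d(\phi x,\phi z)\big)\Big\}.$$
By the triangle inequality,
\begin{equation}\label{eq:lip}
\Delta(y)\leq\Delta(x)+d(x,y)+d(\phi x,\phi y).
\end{equation}
Moreover, for all $v\in X$ and $t\in\N$,
\begin{equation}\label{eq:fiber}
|\{x\colon\phi x=v\text{ and }\Delta(x)\leq t\}|\leq(2t+1)^3.
\end{equation}
To see this, let $z$ attain the minimum for such an $x$. There are at most $2t+1$ choices for $\phi z$, then at most $t+1$ for $z$, and then at most $2t+1$ for $x$.

For $m\geq2$, let $G_m$ be the Borel graph with the following edges:
\begin{itemize}
\item \emph{horizontal edges} $\{x,y\}$, where $d(x,y)=1$ and both $(x,y)$ and $(y,x)$ satisfy \eqref{eq:control} with this $m$;
\item \emph{vertical edges} $\{x,\phi x\}$, where $\Delta(x)\leq m$.
\end{itemize}
These graphs increase with $m$, they are locally finite by \eqref{eq:fiber}, and their union has connectedness relation $E_\phi$.

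Fix $m\geq2$ and $s\geq1$. Call two points \emph{close} if their distance in $G_m$ is at most $s$. The levels of close points differ by at most $s$. By Theorem~\ref{thm:union}, it suffices to find a Borel coloring of $X$ with $14$ colors whose monochromatic $s$-connected sets in $G_m$ have uniformly bounded size.

\subsection*{The parameters}
Let $W\geq2s$ be an even integer, to be specified shortly. Let $t_0$ be the least power of $2$ that is at least $\max\{8,m,g(4W)\}$, and let $t_{j+1}=h^{4W+2}(t_j)$. All the $t_j$ are integers. Put
\begin{gather*}
N=3W+s,\qquad J=2sN,\qquad T=t_{J+2s},\qquad R=s\,t_{J+3s},\\
L=(5R)^{2W+1},\qquad M=2LR,\qquad A=\big(1+2(2M+1)^2(2T+1)^3\big)^W.
\end{gather*}
By \eqref{eq:h}, $\log_2t_j=(\log_2t_0)^{2^{(4W+2)j}}$. So $A$ is bounded by a fixed number of exponentials applied to $m+s+W+g(4W)$. Consequently
$$\log^*A\leq\log^*g(4W)+\log^*W+C,$$
where $C$ does not depend on $W$. Since $g$ is slow, $\log^*g(4W)/W$ has lower limit $0$ as $W$ runs through the even integers. We may therefore fix $W$ so that
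\begin{equation}\label{eq:W}
C_{2s}\log^*A+6s\leq W/2,
\end{equation}
where $C_{2s}$ is the constant of Lemma~\ref{lem:CV}.

For $x\in X$ and $j\in\N$, let
$$\kappa_j(x)=\min\{n\geq r(x)\colon\Delta(x[n])>t_j\},$$
with $\min\varnothing=\infty$. This is nondecreasing in $j$. The next lemma says that these levels are interleaved for close points, and that the orbits of close points stay together until a large label appears.

\begin{lemma}\label{lem:path}
Let $x=x_0,x_1,\dots,x_l=y$ be a path in $G_m$ with $l\leq s$, and let $n\leq r(x)+N$.
\begin{enumerate}
\item[(i)] If $z,z'$ lie on the path and $\kappa_j(z)\geq n$, then $\kappa_{j+s}(z')\geq n$.
\item[(ii)] If $\max_ir(x_i)\leq n\leq\kappa_{J+2s}(x)$, then $d(x[n],y[n])\leq R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z,z'$ be consecutive points of the path, in either order, with $\kappa_j(z)\geq n$. We show that $\kappa_{j+1}(z')\geq n$, and that $d(z[n],z'[n])\leq t_{j+1}$ if $n\geq r(z),r(z')$. Both parts then follow by moving along the path.

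If the edge is vertical, then $\kappa_j(z)=\kappa_j(z')$ because $m\leq t_j$, and $z[n]=z'[n]$ whenever both are defined.

Suppose the edge is horizontal. We have $n-r(z)\leq N+s\leq4W$, and $\theta(z[i])\leq\Delta(z[i])\leq t_j$ for $r(z)\leq i<n$. Put $u=h^{4W+1}(t_j)$. For $r(z)\leq i\leq n$, \eqref{eq:control} gives
$$d(z[i],z'[i])\leq h^{4W}(3t_j)\leq u\leq t_{j+1}.$$
By \eqref{eq:lip}, for $r(z)\leq i<n$ we get $\Delta(z'[i])\leq t_j+2u\leq h(u)=t_{j+1}$. Hence $\kappa_{j+1}(z')\geq n$.
\end{proof}

We color the following two Borel sets separately:
$$X_0=\{x\colon\kappa_{J+2s}(x)<r(x)+N\},\qquad X_1=X\setminus X_0.$$
Along with the colors we define a Borel map $\pi\colon X\to X$.

\subsection*{Orbits that meet a large label}
For $x\in X_0$ put
$$a(x)=\frac1J\sum_{j=s}^{J+s-1}\kappa_j(x),\qquad\pi(x)=x\big[\lfloor a(x)\rfloor\big].$$
Note that $\kappa_s(x)\leq\lfloor a(x)\rfloor\leq\kappa_{J+2s}(x)$. Let $U$ be as in Lemma~\ref{lem:line}, for a Borel $L$-net. The color of $x$ records whether the fractional part of $a(x)$ is less than $1/2$, and whether $\pi(x)\in U$. This uses four colors.

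\begin{lemma}\label{lem:X0}
If $x,y\in X_0$ are close and have the same color, then $d(\pi(x),\pi(y))\leq R$.
\end{lemma}

\begin{proof}
Fix a path of length at most $s$ from $x$ to $y$. For $j<J+s$, Lemma~\ref{lem:path}(i) with $n=\kappa_j(x)$ gives $\kappa_j(x)\leq\kappa_{j+s}(y)$. Since $r(y)\leq\kappa_j(y)<r(y)+N$ for $j\leq J+2s$, it follows that
$$a(x)-a(y)\leq\frac1J\Big(\sum_{j=J+s}^{J+2s-1}\kappa_j(y)-\sum_{j=s}^{2s-1}\kappa_j(y)\Big)\leq\frac{sN}{J}=\frac12.$$
By symmetry $|a(x)-a(y)|\leq1/2$. The fractional parts differ by less than $1/2$, so $a(x)$ and $a(y)$ have the same integer part $n$.

Let $z$ lie on the path. We have $\kappa_0(z)\geq r(z)$ and $r(z)\leq r(x)+N$, so Lemma~\ref{lem:path}(i) gives $r(z)\leq\kappa_s(x)\leq n$. Now Lemma~\ref{lem:path}(ii) yields $d(x[n],y[n])\leq R$.
\end{proof}

\subsection*{Orbits with small labels}
Take $V_e$ and $p_e$ from Lemma~\ref{lem:round}. For $x\in X_1$ consider the interval of integers
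$$I(x)=[\,r(x)+s,\ r(x)+s+W\,],$$
with midpoint $o(x)=r(x)+s+W/2$. Let $e(x)$ be the least $e$ such that $x[n]\in V_e$ for all $n\in I(x)$, and put
$$q_n(x)=p_{e(x)}(x[n])\qquad(n\in I(x)).$$

Let $K$ be the Borel graph that joins $v$ and $v'$ whenever there is $u$ with
$$\Delta(u)\leq T,\qquad d(v,u)\leq M,\qquad d(v',\phi u)\leq M.$$
By \eqref{eq:fiber}, its degree is at most $2(2M+1)^2(2T+1)^3$. So its balls of radius $W$ have at most $A$ points, and there is a Borel $\chi\colon X\to\{0,\dots,A-1\}$ that distinguishes any two distinct points at $K$-distance at most $W$.

If $n,n+1\in I(x)$, then $u=x[n+2W]$ has level less than $r(x)+N$, so $\Delta(u)\leq T$. By Lemma~\ref{lem:round}(ii), $q_n(x)$ and $q_{n+1}(x)$ are $K$-adjacent. The points $q_n(x)$ lie on distinct levels, and therefore $n\mapsto\chi(q_n(x))$ is injective on $I(x)$. Extend it periodically to a word $w_x$ indexed by $\Z$. This word is $2s$-proper.

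Apply Lemma~\ref{lem:CV} with $b=2s$, and let $\mu(x)$ be the least element of $\mathcal M(w_x)$ that is at least $o(x)$. Then $0\leq\mu(x)-o(x)\leq4s$, so $\mu(x)\in I(x)$ by \eqref{eq:W}. Put
$$\pi(x)=q_{\mu(x)}(x).$$
The color of $x$ records $e(x)$ and $\lfloor(\mu(x)-o(x))/s\rfloor$. This uses ten further colors.

\begin{lemma}\label{lem:X1}
If $x,y\in X_1$ are close and have the same color, then $\pi(x)=\pi(y)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:path}(ii), $d(x[n],y[n])\leq R$ whenever $r(x)+s\leq n\leq r(x)+s+3W$. Since $e(x)=e(y)$, Lemma~\ref{lem:round}(iii) gives
\begin{equation}\label{eq:agree}
q_n(x)=q_n(y)\quad\text{for all }n\in I(x)\cap I(y).
\end{equation}
Hence $w_x$ and $w_y$ agree within distance $W/2-s$ of $o(x)$. Also $|\mu(y)-o(x)|\leq5s$. By \eqref{eq:W} and Lemma~\ref{lem:CV}(iii), we conclude that $\mu(y)\in\mathcal M(w_x)$.

The colors agree, so $|\mu(x)-\mu(y)|<|o(x)-o(y)|+s\leq2s$. Lemma~\ref{lem:CV}(i) forces $\mu(x)=\mu(y)$, and then \eqref{eq:agree} gives $\pi(x)=\pi(y)$.
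\end{proof}

\subsection*{End of the proof}
For every $x\in X$ there is $k\leq N$ such that
$$d(\pi(x),\phi^kx)\leq M\qquad\text{and}\qquad\Delta(\phi^ix)\leq T\ \text{ for all }i<k.$$
Indeed, take $k=\lfloor a(x)\rfloor-r(x)$ on $X_0$ and $k=\mu(x)+2W-r(x)$ on $X_1$. By \eqref{eq:fiber}, each fiber of $\pi$ has at most
$$B=(2M+1)(N+1)(2T+1)^{3N}$$
points.

Let $Q$ be monochromatic and $s$-connected in $G_m$. If $Q\subseteq X_0$, then $\pi(Q)$ is $R$-connected for $d$ by Lemma~\ref{lem:X0}. It lies in $U$ or in $X\setminus U$, so it has at most $2L$ points by Lemma~\ref{lem:line}. If $Q\subseteq X_1$, then $\pi$ is constant on $Q$ by Lemma~\ref{lem:X1}. In both cases $|Q|\leq2LB$. This proves Theorem~\ref{thm:tech}.\qed

\section{Hyperfinite-over-hyperfinite equivalence relations}\label{sec:hoh}

Let $E$ have a Borel $\Z^2$-ordering, with block relation $F$. As noted in Section~\ref{sec:prel}, we may assume that $X=\full(X)$. Every shift $\phi$ satisfies \eqref{eq:standing}, and $E_\phi=E$.

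\begin{proof}[Proof of Theorem~\ref{thm:main1}]
(1)$\Rightarrow$(2). Write $E$ as an increasing union of finite Borel equivalence relations $E_n$. Let $n(x)$ be least such that $[x]_{E_{n(x)}}$ meets the block immediately after $[x]_F$, and let $\phi x$ be the least point of this intersection. Then $\phi$ is a shift.

Given $xFy$, choose $n$ with $xE_ny$ and put $P=[x]_{E_n}$. Let $k\geq0$ be least such that $P$ misses the $(k+1)$st block after $[x]_F$. If $u\in P$ and $P$ meets the block after $[u]_F$, then $n(u)\leq n$, so $\phi u\in P$. Hence $u=\phi^kx$ and $v=\phi^ky$ both lie in $P$. They lie in one block, and $P$ misses the next block, so $n(u),n(v)>n$. Since $u$ and $v$ have the same $E_{n'}$-class for all $n'\geq n$, we get $n(u)=n(v)$ and $\phi u=\phi v$.

(2)$\Rightarrow$(3) is clear. For (3)$\Rightarrow$(4), let $g(k)$ be a tower of $2$'s of height $\lceil\sqrt k\rceil$. This function is slow and eventually exceeds each function listed in (3).

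(4)$\Rightarrow$(1). Apply Theorem~\ref{thm:tech} with $\theta=0$. For each pair $x,y$, a large enough $m$ takes care of the finitely many exceptional $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Let $B(x,n)$ denote the closed $d$-ball of radius $n$ about $x$. Let $\theta(x)$ be the least integer $t\geq4$ such that
$$\diam\phi(B(x,n))\leq\tfrac12h(t+n)\quad\text{for all }n\in\N.$$
Such a $t$ exists, because the left side is at most $2Cn^p$ and $h$ grows faster than every polynomial. The function $\theta$ is Borel. The inclusion $B(y,n)\subseteq B(x,n+d(x,y))$ gives $\theta(y)\leq\theta(x)+d(x,y)$.

Suppose $d(x,y)=1$ and $k\geq1$. Put $\tau=\max_{i<k}\theta(\phi^ix)$ and $d_i=d(\phi^ix,\phi^iy)$. Since $h(u)\geq2u$ for $u\geq4$, for $i<k$ we have
$$\tau+d_{i+1}\leq\tau+\tfrac12h(\tau+d_i)\leq h(\tau+d_i).$$
Thus $d_k\leq h^k(\tau+1)$. So \eqref{eq:control} holds with $g=0$ and $m=2$, and Theorem~\ref{thm:tech} applies.
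\end{proof}

We now recall the condition of \cite[Section 5]{GX}. For a Borel complete section $Y$ of $F$, let $\eta_Y(x)$ be the point of $Y$ nearest to $x$, the smaller one in case of a tie. Fix a Borel injection $\gamma$, defined on such a section $Y$, that moves each point into the preceding block. Order each block a second time by comparing the values of $\gamma\circ\eta_Y$, with ties broken by the original order. The ordering is \emph{self-compatible} if there is a Borel complete section $Y'$ of $F$ such that, within each block, the two orders are equal or opposite on $Y'$. Gao and Xiao show that this does not depend on $\gamma$.

Their theorem follows from the case of Theorem~\ref{thm:main1} in which distances stay bounded. The reduction below follows the opening steps of their proof.

\begin{corollary}[Gao--Xiao \cite{GX}]\label{cor:GX}
An equivalence relation with a self-compatible Borel $\Z^2$-ordering is hyperfinite.
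\end{corollary}

\begin{proof}
The shift $\phi=\gamma\circ\eta_Y\circ\eta_{Y'}$ is weakly monotone on each block. For $xFy$, write $x\approx y$ if $\phi^kx=\phi^ky$ for some $k$. The $\approx$-classes are intervals, and $\phi$ acts injectively on the $\approx$-classes of a block. Call a block \emph{trivial} if it is one $\approx$-class, and \emph{split} if its $\approx$-classes are ordered like $\Z$.

Any other block has a first or last $\approx$-class that is not the whole block, and an endpoint of this class gives a Borel choice of a point in the block. The chosen points carry a Borel $\Z$-ordering, so $E$ is hyperfinite on their saturation, which we discard. Now $\phi$ sends split blocks into split blocks. So an $E$-class with blocks of both kinds has exactly one trivial block that is sent into a split block. These blocks form a complete section for such classes, and $E$ is hyperfinite there as well.

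On the classes with only trivial blocks, $\phi$ satisfies Theorem~\ref{thm:main1}(2). On the classes with only split blocks, let $S$ consist of the least points of the $\approx$-classes. Then $\phi$ induces a map $\alpha\colon S\to S$ that is strictly monotone on each block. For $y\in S$, let $\psi(y)$ be the $\alpha$-preimage of the largest point of $\alpha(S)\cap[y]_F$ that is at most $y$. For the ordering restricted to $S$, the map $\psi$ is a shift that does not increase distances. By Theorem~\ref{thm:main1}, $E$ is hyperfinite on $S$, and hence on its saturation.
\end{proof}

\begin{example}\label{ex:shift}
On $2^\Z$, let $F$ be the relation of differing in finitely many places, and let $(\sigma x)(i)=x(i+1)$. Let $X$ be the co-countable set of those $x$ with $\sigma^kx\notin[x]_F$ for all $k\geq1$. List $\Z$ as $0,1,-1,2,-2,\dots$, and compare two $F$-equivalent points by their values at the last place in this list where they differ. Declare $[\sigma x]_F$ to be the block immediately before $[x]_F$. This gives a Borel $\Z^2$-ordering for which $\sigma$ is a shift.

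If $x$ and $y$ agree outside $[-a,a]$, then $d(\sigma^kx,\sigma^ky)<2^{2(a+k)+1}$. So $\sigma$ satisfies Theorem~\ref{thm:main1}(3).

The ordering is not self-compatible. Any Borel complete section of $F$ is nonmeager, and so is comeager in some cylinder. For large $n$ it therefore contains a point $x$ with $x(-n)=x(n+1)=0$, together with the points $y$ and $z$ obtained by changing $x$ at $-n$ and at $n+1$, respectively. Then $x<y<z$, whereas $\sigma x<\sigma z<\sigma y$.
\end{example}

\begin{remark}\label{rem:open}
By Theorem~\ref{thm:main1}, the Hyperfinite-over-Hyperfinite Problem is equivalent to asking whether every Borel $\Z^2$-ordering has a shift as in (4). We do not know the answer. In a counterexample, every shift of every Borel $\Z^2$-ordering would have superpolynomial growth on some block, and would separate some pair of points at a rate that no iterated exponential bounds. Slowness enters our proof only through \eqref{eq:W}, which gives the Cole--Vishkin algorithm enough levels to run.
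\end{remark}

\end{document}
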